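# Short words in Biggs tree groups: generation, girth and diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_{C,R}$ be the permutation group generated by the colour involutions of the ball of radius $R$ in the $C$-regular edge-coloured tree, where $C\ge3$. Let $N$ be its degree. Using the classification of finite simple groups, Cashen proved that $G_{C,R}$ contains $\operatorname{Alt}(N)$. We prove a quantitative strengthening of optimal order, without the classification: every 3-cycle is a word of length $O(R)$, uniformly in $C$. We show that the Cayley graph has girth $8R+O(\log R)$, which disproves Cashen's conjecture that the girth is $2N$. We also show that it has diameter $\Theta(RN)$, and that these graphs are not expanders.

## 1. Introduction

Fix a set of $C$ colours. A word in the colours is *reduced* if no two consecutive letters are equal. Reduced words are the elements of the free product of $C$ groups of order two.

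Let $T_{C,R}$ be the tree of reduced words of length at most $R$, in which $x$ and $xs$ are joined by an edge of colour $s$. Its root $o$ is the empty word. The colour $s$ acts on the vertices by exchanging the ends of every edge of colour $s$. Let $G_{C,R}$ be the group generated by these involutions, and let $\Gamma_{C,R}$ be its Cayley graph with respect to them. For $C\geq3$, the degree of $G_{C,R}$ is
$$N=N_{C,R}=\frac{C(C-1)^R-2}{C-2}.$$

### Previous results

**The group.** The main theorem of Cashen [5] says that, for $C\ge3$, the group $G_{C,R}$ is $\operatorname{Alt}(N)$ if $C$ and $R$ are both even, and $\operatorname{Sym}(N)$ otherwise. The proof uses the classification of finite simple groups through a theorem of Jones [10]. It gives no bound on word lengths.

**Girth.** Biggs [4] proved that the girth is at least $2R+1$; see [9] for general $C$. The best bounds I know of are those of [5, §3]. For $R\ge2$,
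$$4R+3\le \operatorname{girth}\Gamma_{C,R}\le \min\{2N,\ 2\operatorname{lcm}(1,3,\dots,2R+1)\}.$$
A similar lower bound argument appears in Otto [11]. Both upper bounds are exponential in $R$, and Cashen conjectured that $2N$ is the true girth.

**Diameter.** Cashen observed the counting lower bound, which has order $RN$. General results on generating sets containing an element of small support [1, 3] can be used to give polynomial upper bounds in $N$, with large exponents. Diameter $O(N\log N)$ is known for other, specially designed, generators of $\operatorname{Sym}(N)$ [2].

Questions 1–3 of [5] ask for the girth, for the diameter, and whether the graphs contain an expander family.

### New results

Throughout, $C\geq3$ and $R\geq1$. The constant $K$ and all implied constants are absolute: they depend on neither $C$ nor $R$. No proof uses the classification.

**Theorem A.** Every 3-cycle on the vertices of $T_{C,R}$ is represented by a word of length at most $KR$. Hence every even permutation moving $m$ points is represented by a word of length at most $KRm$.

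For $R\ge3$, the shortest word that represents a 3-cycle has length between $8R-12$ and $8R+K\log(R+1)$.

Theorem A contains Cashen's theorem. Indeed, each generator is a product of $1+(C-1)+\dots+(C-1)^{R-1}$ transpositions, and this number is even exactly when $C$ and $R$ are both even.

**Theorem B.** $\quad 8R-4\le \operatorname{girth}\Gamma_{C,R}\le 8R+K\log(R+1)$.

**Theorem C.** $\quad RN/6\le \operatorname{diam}\Gamma_{C,R}\le KRN$.

**Theorem D.** The second largest eigenvalue $\lambda_2$ of the normalised adjacency operator of $\Gamma_{C,R}$ satisfies
$$\frac1{KR^2N}\le 1-\lambda_2\le\frac2N .$$

Theorem B answers Question 1 up to an additive logarithmic term, and disproves the girth conjecture for every $C\geq3$. Theorem C answers Question 2 up to a constant factor: the diameter is within an absolute factor of the Moore bound. Theorem D answers Question 3 negatively. I have not optimised $K$, and I do not determine the girth exactly.

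### Method and attribution

The main step is to construct two conjugate words whose supports meet in exactly one point. Their commutator is a 3-cycle. This commutator device is classical and goes back at least to Bochert; see [8, §3.3]. Random conjugates were used to shrink supports by Babai, Beals and Seress [1]. The lower bounds in Theorems A and B come from a separate counting identity, proved in §6.

## 2. Preliminaries

Actions are on the right and are written $x\cdot w$. We put $g^w=w^{-1}gw$ and $[g,g']=g^{-1}g'^{-1}gg'$.

The *level* of $x\in T_{C,R}$ is $\ell(x)=R-|x|$. Thus leaves have level $0$, and "up" means towards the root. The *branch* $B(v)$ consists of $v$ and its descendants, and its *height* is $\ell(v)$. If $v\ne o$, its *type* is the colour of the edge from $v$ to its parent.

The *trajectory* of $x$ under $w=s_1\cdots s_n$ is the sequence $x\cdot s_1\cdots s_t$, for $0\le t\le n$. Each step goes up, goes down, or is a *bounce*, meaning that it stays at a leaf.

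We use five elementary facts. Versions of (F1) and (F4) appear in [5, §3].

**(F1)** Under a reduced word, a trajectory never traverses the same edge twice in succession. So a stretch without bounces is a geodesic, consisting of up steps followed by down steps. In particular:

- a trajectory that bounces and later reaches level $j$ makes $j$ consecutive up steps in between;
- a trajectory that leaves the root of $T_{C,r}$ needs at least $2r+1$ steps to return.

**(F2)** Under a word of length $n$, at most $n$ of the trajectories starting in a given branch ever leave it. This is because at most one trajectory leaves at each step.

**(F3)** If $B(v)$ has height $h\geq1$ and type $c$, then $vy\mapsto y$ identifies $B(v)$ with $T_{C,h}\setminus B(c)$. Corresponding trajectories agree until the first leaves $B(v)$. That happens exactly when the second enters $B(c)$.

**(F4)** Keep only the edges of $d\ge2$ chosen colours. The component of the root is $T_{d,R}$. Every other component is a copy of $T_{d,j}$, where $j<R$ is the level of its top vertex.

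For two colours $a,b$, a component with top level $j$ is a path with $2j+1$ vertices, on which $ab$ acts as a $(2j+1)$-cycle. An alternating word of length $2j+1$ reflects this path about its midpoint: each vertex runs to one end, bounces once, and runs back.

**(F5)** Let $I=\operatorname{supp}g\cap\operatorname{supp}g'$. Then $\operatorname{supp}[g,g']\subseteq I\cup I\cdot g\cup I\cdot g'$. If $I=\{y\}$, then $[g,g']$ is a 3-cycle on $\{y,\ y\cdot g,\ y\cdot g'\}$.

## 3. Moving pairs

A *pair* is a set of two vertices.

**Lemma 1.** Let $v\in T_{C,R}$ have level $h\ge1$.

(a) If $h\ge2$, every pair in $B(v)$ can be moved into $B(v')$, for some child $v'$ of $v$, by a word of length at most $3h+2$.

(b) Every pair in $B(v)$ can be moved to every other pair in $B(v)$ by a word of length at most $17\cdot2^h$.

*Proof.* (a) Take a point of the pair of maximal level and move it straight up to $v$. This uses at most $h$ letters. The level of the other point never exceeds that of the first, so it stays in $B(v)$. We may therefore assume that the pair is $\{v,y\}$.

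Suppose that $y=v\sigma_0$ is a child of $v$. Choose colours $\sigma_1,\dots,\sigma_h$ such that $v\sigma_1$ is a child of $v$ and any three consecutive terms of $\sigma_0,\dots,\sigma_h$ are distinct. Apply the palindrome
$$(\sigma_1\cdots\sigma_{h-1})\,(\sigma_h\sigma_{h-1}\sigma_h\sigma_{h-1})\,(\sigma_{h-2}\cdots\sigma_1),$$
which has length $2h+1$. The point $v$ goes down to a leaf, bounces, and returns to $v$.

The first bracket takes $y$ down to a leaf. Under the second bracket it bounces, goes up, goes down, and bounces. The third bracket has $h-2$ letters, so $y$ finishes in $B(v)$ at level at most $h-2$.

We may thus assume that $\ell(y)\le h-2$. Let $va$ be the child of $v$ with $y\in B(va)$. The letter $a$ now sends both points into $B(va)$. In all we used at most $h+(2h+1)+1$ letters.

(b) Let $\kappa(h)$ be the least bound valid for all vertices of level $h$. If $h=1$ and $va,vb$ are distinct children of $v$, then
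$$\{va,vb\}\cdot a=\{v,vb\},\qquad \{va,vb\}\cdot b=\{va,v\}.$$
Hence $\kappa(1)\le4$.

Let $h\ge2$. By (a), move the two given pairs into branches $B(va)$ and $B(vb)$ of height $h-1$. If $a\ne b$, the reflection in (F4) takes some pair in $B(va)$ to a pair in $B(vb)$, using $2h+1$ letters. In either case,
$$\kappa(h)\le2\kappa(h-1)+2(3h+2)+(2h+1).$$
So $\kappa(h)+8h+21$ at most doubles when $h$ increases by one. This gives $\kappa(h)\le33\cdot2^{h-1}$. ∎

Take $v=o$. Since a generator exchanges the two points of some pair, $G_{C,R}$ is 2-transitive. This recovers the 2-transitivity proved in [5, §4].

The next lemma is the case $C=3$ of Cashen's theorem. We need it for only finitely many $R$. We include a short proof so that our results are independent of the classification.

**Lemma 2.** $G_{3,R}$ contains $\operatorname{Alt}(N_{3,R})$.

*Proof.* We use Jordan's theorem [8, §3.3]: a primitive group of degree $N$ contains $\operatorname{Alt}(N)$ if it contains a transposition, a 3-cycle, or a cycle of prime length $p\le N-3$.

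Here $N=3\cdot2^R-2$. By (F4), $ab$ has one cycle of length $2R+1$, and $2^{R-j-1}$ cycles of length $2j+1$ for each $j<R$. For $R=1$, the element $ab$ is a 3-cycle. For $R=2$, the element $(ab)^3$ is a 5-cycle. For $R=3,4$, the element $(ab)^{45}$ is a 7-cycle. Jordan's theorem covers these cases.

Let $R\ge5$. Then $(ab)^{315}$ is nontrivial, and the number of points it moves is at most
$$2R+1+\sum_{j=5}^{R-1}(2j+1)2^{R-j-1}=13\cdot2^{R-5}-2 .$$
Let $g\neq1$ have support $S$ of least size $m$. If $m\le3$ we are done. Suppose that $m\geq4$. We apply Bochert's averaging argument (compare [8, §5.4]).

For uniformly random $u\in G_{3,R}$, put
$$X=|S\cap S\cdot u|,\qquad Y=|\{x\in S\cap S\cdot u:\ x\cdot g\notin S\cdot u\}|.$$
If $Y>0$, then $g$ does not preserve the support of $g^u$. So $[g,g^u]\ne1$, and $3X\ge m$ by (F5). Since $Y\le X$, we always have $Y(m/3-1)\le X(X-1)$. By 2-transitivity,
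$$\mathbb E\,Y=\frac{m^2(N-m)}{N(N-1)},\qquad \mathbb E\,X(X-1)=\frac{m^2(m-1)^2}{N(N-1)}.$$
Therefore $(N-m)(m-3)\le3(m-1)^2$, and so
$$N\le4m+15\le52\cdot2^{R-5}+7.$$
This contradicts $N=96\cdot2^{R-5}-2$. ∎

## 4. A short 3-cycle

In this section there are three colours $a,b,c$. Let $W$ be the free product they generate, and write $T_r=T_{3,r}$. Let $\mathcal K_h$ be the normal subgroup of $W$ consisting of the elements that act trivially on all of $T_0,\dots,T_h$.

**Theorem 3.** For every $R\ge1$ there is $z_R\in\mathcal K_{R-1}$ that acts on $T_R$ as a 3-cycle and satisfies
$$|z_R|\le8R+O(\log(R+1)).$$
Moreover, two points of this 3-cycle lie in a common branch of height $O(\log(R+1))$.

### Sparse elements

Fix $h\geq1$. For $r>h$ and $x\in T_r$ with $\ell(x)\le h$, let $\pi(x)\in T_{h+1}\setminus\{o\}$ be obtained by deleting the first $r-h-1$ letters of $x$. The map $\pi$ identifies each branch of height $h$ in $T_r$ with the branch of the same height and type in $T_{h+1}$. It preserves colours.

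Call $g\in\mathcal K_h$ *$(h,M)$-sparse* if there is a set $F\subseteq T_{h+1}\setminus\{o\}$, with $|F|\le M$, such that the following holds. For every $r>h$, every $x\in T_r$ that has level at most $h$ and is moved by $g$ satisfies $\pi(x)\in F$.

**Lemma 4.** (a) Every $g\in\mathcal K_h$ is $(h,|g|)$-sparse.

(b) If $m=\operatorname{lcm}(1,3,\dots,2h+1)$, then $(ab)^m$ is $(h,2h+2)$-sparse.

*Proof.* (a) Let $F$ be the set of non-root vertices of $T_{h+1}$ whose trajectory under $g$ visits the root. Only one trajectory is at the root at each time, so $|F|\le|g|$.

If $\pi(x)\notin F$, the trajectory of $x$ stays in its branch of height $h$. By (F3) it is a copy of a trajectory in $T_h$. Since $g$ acts trivially on $T_h$, it fixes $x$.

(b) By (F4), $(ab)^m$ moves only vertices on $\{a,b\}$-paths whose top level exceeds $h$. So it lies in $\mathcal K_h$. We may take $F$ to be the set of nonempty alternating words in $a,b$ of length at most $h+1$. ∎

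### Random conjugators

Let $g$ be $(h,M)$-sparse. Call a reduced word $w$ *bad* if, for some $r>h$, some trajectory under $w$ in $T_r$ begins and ends in the support of $g$ and contains a bounce.

**Lemma 5.** Suppose that $1\le M\le n$ and $2^h\ge n^3$. A uniformly random reduced word $w$ of length $n$ is bad with probability $O(M^2n^{-1/8})$.

*Proof.* We may assume that $n\ge2^8$. Let $F$ witness that $g$ is sparse. Given the letters read so far, the next letter takes any particular value with probability at most $1/2$. Hence:

$(*)$ Each step of a trajectory with a prescribed starting vertex and starting time goes up with conditional probability at most $1/2$.

Suppose that $w$ is bad, and choose a bounce of a trajectory witnessing this. Let $B$ be the branch of height $h$ in which the bounce occurs. Take the maximal time interval around the bounce during which the trajectory stays in $B$, and transfer this piece to $T_{h+1}$ by $\pi$.

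The transferred piece either starts in $F$ at time $0$ or is entered from the root. It either ends in $F$ at time $n$ or exits to the root. So one of the following events occurs in the single tree $T_{h+1}$.

- $E_1$: a trajectory is in $F$ at time $0$, or at the root at some time $t<n$; it then bounces, and later visits the root.
- $E_2$: a trajectory visits the root, later bounces, and ends in $F$.
- $E_3$: a trajectory starts in $F$, bounces, and ends in $F$.

In $E_1$ there are at most $M+n$ choices of starting vertex and time. By (F1), the trajectory must then make $h+1$ consecutive up steps. By $(*)$,
$$\mathbb P(E_1)\le(M+n)\,n\,2^{-h-1}\le1/n.$$
If $E_2$ holds for $w$, then $E_1$ holds for $w^{-1}$. So $\mathbb P(E_2)\le1/n$.

For $E_3$, fix $x,y\in F$ and put $k=\lfloor\frac18\log_2n\rfloor$. It suffices to show that the trajectory of $x$ bounces and ends at $y$ with probability $O(2^{-k})$.

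*Case 1: $\ell(y)\ge k$.* After its last bounce, the trajectory makes $J$ up steps and then $J-\ell(y)$ down steps, for some $J\ge\ell(y)$. The value of $J$ determines the times of these up steps. By $(*)$, the probability is at most $\sum_{J\ge k}2^{-J}=2^{1-k}$.

*Case 2: $\ell(y)<k$.* Let $B'$ be the branch of height $2k$ containing $y$. Note that $2k\le h$.

First consider trajectories that stay in $B'$ throughout. From any vertex of $B'$, whatever the preceding letter, some reduced continuation of length at most $4k+2$ leaves $B'$: descend to a leaf, bounce once, and climb. Its conditional probability is at least $2^{-4k-3}\ge1/(8\sqrt n)$. So the probability of staying in $B'$ throughout is at most
$$\left(1-\frac1{8\sqrt n}\right)^{\lfloor n/(4k+2)\rfloor}=O(1/n).$$

Now consider trajectories not contained in $B'$. Attach two loops to each leaf, one for each missing colour. Reduced words of length $n$ then correspond bijectively to walks of length $n$ from $x$ that never use the same edge or loop twice in succession. This description does not involve the colours.

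Let $y'\in B'$ have the same level as $y$. Choose an automorphism of the uncoloured branch $B'$, with its loops, that fixes the top vertex and takes $y$ to $y'$. Apply it to the part of a walk after its last entry into $B'$. Among walks not contained in $B'$, this gives a bijection from those ending at $y$ to those ending at $y'$.

There are $2^{2k-\ell(y)}>2^k$ choices of $y'$. So the probability that the trajectory ends at $y$ and is not contained in $B'$ is at most $2^{-k}$.

Summing over the at most $M^2$ choices of $(x,y)$ completes the proof. ∎

### A relation of polynomial length

**Lemma 6.** For all large $R$, the group $\mathcal K_R$ contains a nontrivial element of length $R^{O(1)}$.

*Proof.* Put $n=2R+1$ and $h=\lceil3\log_2n\rceil$. Let $g=(ab)^m$ be as in Lemma 4(b). Chebyshev's estimate $\operatorname{lcm}(1,\dots,t)=e^{O(t)}$ gives $|g|=R^{O(1)}$.

By Lemma 5 with $M=2h+2$, the proportion of bad words of length $n$ tends to zero. Choose a reduced word $w$ of length $n$ that is not bad and contains the letter $c$.

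For $h<r\le R$, every trajectory under $w$ in $T_r$ bounces, because $n>2r$. Hence $g$ and $g^w$ have disjoint supports on $T_r$. For $r\le h$, both act trivially. Therefore $[g,g^w]\in\mathcal K_R$, and its length is at most $4|g|+4n$.

It remains to see that $[g,g^w]\neq1$ in $W=\langle a,b\rangle*\langle c\rangle$. In a free product, conjugating a nontrivial element of a factor by an element outside that factor gives an element outside the factor. Since $w\notin\langle a,b\rangle$, we get $g^w\notin\langle a,b\rangle$. Applying the same fact again shows that $g^w$ does not centralise $g$. ∎

### Making the supports meet exactly once

**Lemma 7.** Let $R$ be sufficiently large, and put $h=\lceil3\log_2(2R)\rceil$. Let $g\in\mathcal K_h\setminus\{1\}$ have length $L\le R^{1/30}$. Then some $z\in\mathcal K_{R-1}$ of length at most $8R+4L$ acts on $T_R$ as a 3-cycle. Two points of this 3-cycle lie in a common branch of height at most $2L$.

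*Proof.* Let $\alpha$ be a reduced word of length $L$. Say that a vertex $x$ of any $T_r$ has *profile* $(j,\alpha)$ if $\ell(x)=j$ and the path from $x$ to the root begins with the colours $\alpha$.

The profile determines the coloured neighbourhood of $x$ that a word of length $L$ can explore. So it determines whether $g$ moves $x$. If $j\ge L$, the trajectory of $x$ under $g$ has no bounce, so $g$ moves $x$ by (F1). Let $j(\alpha)\in\{0,\dots,L\}$ be the least $j$ such that $g$ moves the vertices of profile $(j,\alpha)$.

*Choosing the conjugator.* Let $w$ be reduced of length $n\in[2R-2L,2R]$. Let $\alpha$ and $\beta$ be the prefixes of length $L$ of $w$ and $w^{-1}$ respectively. Call $w$ *tuned* if
$$n=2R-j(\alpha)-j(\beta).$$

The letters of a uniformly random reduced word form a Markov chain. Its transition probabilities over two or more steps are all at least $1/4$. Hence, for each $n$ in our range, each of the $(3\cdot2^{L-1})^2$ possible values of $(\alpha,\beta)$ has probability at least $\frac34(3\cdot2^{L-1})^{-2}$.

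Each value of $(\alpha,\beta)$ makes $w$ tuned for exactly one $n$ in the range. So for some $n$, a random reduced word of length $n$ is tuned with probability at least $3/(8L+4)$.

By Lemmas 4(a) and 5, it is bad with probability $O(L^2R^{-1/8})$. This is smaller for large $R$, since $L^3\le R^{1/10}$. Fix a tuned word $w=s_1\cdots s_n$ that is not bad.

*Intersecting the supports.* Let $h<r\le R$, and suppose that $x\in T_r$ and $x\cdot w$ are both moved by $g$. Since $w$ is not bad, the trajectory of $x$ has no bounce. It makes $p$ up steps to some level $J\le r$, followed by $q=n-p$ down steps.

As $p,q\le R$, we have $p,q\ge n-R\ge L$. So $x$ has profile $(J-p,\alpha)$, and $x\cdot w$ has profile $(J-q,\beta)$. Therefore
$$J-p\ge j(\alpha),\qquad J-q\ge j(\beta).$$
Adding these gives $2J-n\ge2R-n$. Thus $J=r=R$, and both inequalities are equalities. In particular $p=R-j(\alpha)$ and $x=s_p\cdots s_1$.

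Conversely, take this vertex $x$ of $T_R$. It has profile $(j(\alpha),\alpha)$, and $x\cdot w=s_{p+1}\cdots s_n$ has profile $(j(\beta),\beta)$. So both are moved by $g$.

We conclude that the supports of $g$ and $g^w$ are disjoint on every $T_r$ with $r<R$, and meet on $T_R$ in the single point $y=x\cdot w$. By (F5), the element $z=[g,g^w]$ lies in $\mathcal K_{R-1}$ and acts on $T_R$ as a 3-cycle. Its length is at most $4n+4L\le8R+4L$.

This 3-cycle contains $y$ and $y\cdot g$. Both lie in the branch of the ancestor of $y$ at distance $L$. That branch has height $j(\beta)+L\le2L$. ∎

*Proof of Theorem 3.* Let $R$ be large, and let $h$ be as in Lemma 7. Lemma 6 gives an element of $\mathcal K_h\setminus\{1\}$ of length $(\log R)^{O(1)}$. Lemma 7 then gives an element $z'_R\in\mathcal K_{R-1}\setminus\{1\}$ of length at most $9R$.

For still larger $R$, apply Lemma 7 again with $g=z'_{h+1}$, whose length is $O(\log R)$. The resulting element $z_R$ has all the stated properties.

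Finitely many values of $R$ remain. For these we need only existence, since the bounds are absorbed in the implied constants. Take $z_1=ab$.

Let $R\ge2$. The group $W/\mathcal K_{R-1}$ embeds in $\prod_{r<R}\operatorname{Sym}(T_r)$. So its composition factors have order at most $N_{3,R-1}!<N_{3,R}!/2$. By Lemma 2, $G_{3,R}$ is not a quotient of it. Hence the image of $\mathcal K_{R-1}$ is a nontrivial normal subgroup of $G_{3,R}$. By Lemma 2 again, this image contains all 3-cycles. ∎

## 5. The upper bounds in Theorems A and B

Return to arbitrary $C\ge3$, and choose three colours $a,b,c$. By (F4), the $\{a,b,c\}$-components of $T_{C,R}$ consist of one copy of $T_{3,R}$ together with copies of $T_{3,r}$ for $r<R$. It follows that:

- $z_R$ acts on $T_{C,R}$ as a single 3-cycle;
- $z_{R+1}$ is a nontrivial element of the free product that acts trivially on $T_{C,R}$.

This proves the upper bounds $8R+O(\log(R+1))$ in Theorems A and B.

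We now show that *every* 3-cycle has length $O(R)$. For a pair $P$, let $\lambda(P)$ be the least length of a word acting as a 3-cycle whose support contains $P$. Put $\lambda(P)=\infty$ if there is no such word. Conjugation gives
$$\lambda(P\cdot w)\le\lambda(P)+2|w|.\tag{1}$$

**Step 1: all pairs in one branch.** By Theorem 3, some pair $P$ with $\lambda(P)=O(R)$ lies in a branch of height $O(\log(R+1))$. Repeated use of Lemma 1(a) moves $P$ into a branch of height $1$, using $O(\log^2(R+1))=O(R)$ letters.

The moved pair lies in a branch $B=B(v)$ of height $h=\lceil\log_2(R+1)\rceil\le R$. Since $2^h=O(R)$, Lemma 1(b) and (1) give a number $\Lambda_0=O(R)$ such that
$$\lambda(P')\le\Lambda_0\quad\text{for every pair }P'\subseteq B.$$
Also $|B|\ge2^{h+1}-1>2R$.

**Step 2: joining every vertex to this branch.** Let $x\notin B$, and let $w$ spell the geodesic from $v$ to $x$. Then $|w|\le2R<|B|$. By (F2), some $y\in B$ has $y\cdot w\in B$. We have $y\ne v$, because $v\cdot w=x\notin B$. Applying (1) to $\{v,y\}$ gives
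$$\lambda(\{x,\ y\cdot w\})\le\Lambda:=\Lambda_0+4R.$$
Thus the graph on the vertices of $T_{C,R}$ whose edges are the pairs with $\lambda\le\Lambda$ has diameter at most $3$.

**Step 3: all 3-cycles.** Two 3-cycles with intersecting supports generate the alternating group on the union of their supports. That group has order at most $60$. So if $x,y,z$ are distinct and $\lambda(\{x,y\}),\lambda(\{y,z\})\le t$, then both 3-cycles on $\{x,y,z\}$ have length at most $60t$.

Applying this at most twice along a path from Step 2 gives $\lambda(P')\le60^2\Lambda$ for every pair $P'$. One more application shows that every 3-cycle has length at most $60^3\Lambda=O(R)$.

Finally, an even permutation moving $m$ points is a product of at most $m$ 3-cycles. ∎

## 6. The lower bounds in Theorems A and B

Every nontrivial element of the free product is conjugate to a reduced word, no longer than itself, that is either a single letter or has different first and last letters. A single letter moves a positive even number of vertices, so it is neither a relation nor a 3-cycle. It therefore suffices to consider reduced words
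$$w=s_1\cdots s_L,\qquad s_L\ne s_1 .$$
Read the indices modulo $L$. The resulting periodic infinite word is reduced.

For $h\ge1$, a *state* of $T_{C,h}$ is an element $(x,t)\in T_{C,h}\times\mathbb Z/L\mathbb Z$. Consider the permutation of states
$$(x,t)\longmapsto(x\cdot s_{t+1},\,t+1).$$
Its orbits correspond to the cycles of $w$ on $T_{C,h}$, including fixed points. A cycle of length $k$ gives an orbit of size $kL$.

Call an orbit *central* if it visits the root. For a central orbit $\gamma$, let $m_\gamma$ be its number of states at the root. Let $D_\gamma$ be the set of colours $c$ such that $\gamma$ enters $B(c)$.

Consecutive excursions from the root enter different branches. By (F1), each excursion takes at least $2h+1$ steps. Hence
$$\sum_\gamma m_\gamma=L,\qquad m_\gamma\ge|D_\gamma|\ge2,\qquad |\gamma|\ge(2h+1)m_\gamma.\tag{2}$$
Moreover, **$m_\gamma$ is even when $|D_\gamma|=2$**, since the excursions then alternate between two branches.

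Let $S_h$ be the total size of the central orbits of $T_{C,h}$.

**Lemma 8.** With the sum taken over the central orbits of $T_{C,h}$,
$$S_{h+1}=2L+\sum_\gamma(|D_\gamma|-1)\,|\gamma| .$$
In particular, $S_{h+1}\ge S_h+2L$.

*Proof.* In $T_{C,h+1}$ there are $L$ states at the root. A state in the branch $B(c)$ lies on a central orbit exactly when its forward orbit leaves $B(c)$. By (F3), these states correspond to the states of $T_{C,h}$ that are outside $B(c)$ and lie on a central orbit $\gamma$ with $c\in D_\gamma$.

Write $\gamma_c$ for the set of states of $\gamma$ in $B(c)$. We obtain
$$S_{h+1}=L+\sum_\gamma\sum_{c\in D_\gamma}\bigl(|\gamma|-|\gamma_c|\bigr).$$
Now use $\sum_{c\in D_\gamma}|\gamma_c|=|\gamma|-m_\gamma$ and $\sum_\gamma m_\gamma=L$. ∎

**Proposition 9.** Suppose that $w$ moves exactly $\mu\in\{0,3\}$ vertices of $T_{C,R}$. Put $h=R-1$ if $\mu=0$, and $h=R-2$ if $\mu=3$. If $h\ge1$, then $L\ge4(2h+1)$.

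*Proof.* Suppose that $L<4(2h+1)$. We claim that every central orbit $\gamma$ of $T_{C,h}$ satisfies
$$(|D_\gamma|-1)\,|\gamma|\ge m_\gamma L/2.\tag{3}$$

If $|D_\gamma|\ge3$, then by (2) the left side is at least $2(2h+1)m_\gamma$, and (3) follows.

If $|D_\gamma|=2$, then $\gamma$ avoids $B(c)$ for some colour $c$, because $C\geq3$. By (F3), a copy of $\gamma$ occurs in every branch of $T_{C,R}$ of height $h$ and type $c$. There is one such branch when $\mu=0$, and there are $C-1\ge2$ when $\mu=3$.

If $|\gamma|>L$, each copy would contribute at least two moved vertices. This is impossible in either case, so $|\gamma|=L$. By (2), we have $2\le m_\gamma<4$. Since $m_\gamma$ is even, $m_\gamma=2$, and (3) holds with equality.

Summing (3) and using Lemma 8 gives $S_{h+1}\ge L^2/2+2L$. Hence
$$S_R\ge L^2/2+2(R-h)L.$$

On the other hand, (2) shows that $T_{C,R}$ has at most $L/2$ central orbits. Those of size $L$ contribute at most $L^2/2$ to $S_R$. All orbits of size greater than $L$ together contain exactly $\mu L$ states. So
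$$S_R\le L^2/2+\mu L.$$
We get $2(R-h)\le\mu$, which is false in both cases. ∎

Thus a relation has length at least $8R-4$ when $R\ge2$, and a word representing a 3-cycle has length at least $8R-12$ when $R\ge3$. For $R=1$ the generators are distinct transpositions, so the girth is at least $4$. This completes the proofs of Theorems A and B.

## 7. Diameter and spectral gap

Write $G=G_{C,R}$, and note that $N\ge4$.

*Proof of Theorem C.* Every element of $G$ is either even, or an even permutation times one generator. Theorem A therefore gives the upper bound.

For the lower bound, let $d$ be the diameter. A ball of radius $d$ has at most $N_{C,d}<3(C-1)^d$ elements, while $|G|\ge N!/2$. We have $N!\ge N^{N/2}$, $6\le N^{N/3}$ and $N\ge(C-1)^R$. Therefore
$$(C-1)^d>N!/6\ge N^{N/6}\ge(C-1)^{RN/6}.\qquad∎$$

*Proof of Theorem D.* For the upper bound, fix a colour $a$. Let $f(g)$ be the indicator of the event $o\cdot g\in B(a)$. By transitivity, its mean is $p=(N-1)/(CN)<1/3$.

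For a uniformly random $g\in G$ and colour $s$, we have $f(gs)\ne f(g)$ exactly when $s=a$ and $o\cdot g\in\{o,a\}$. This has probability $2/(CN)$. The variational formula for $\lambda_2$ gives
$$1-\lambda_2\le\frac{1/(CN)}{p(1-p)}\le\frac3{2(N-1)}\le\frac2N.$$

For the lower bound we use the comparison method of Diaconis and Saloff-Coste [6]. Let $\rho$ be the right regular representation of $\operatorname{Sym}(N)$. Let $Q$ be the average of $\rho$ over all transpositions. By Diaconis and Shahshahani [7], $Q$ has norm $1-2/(N-1)$ on the orthogonal complement of the trivial and sign characters.

Choose a unit eigenvector $f$ for $\lambda_2$ in this complement. If $G=\operatorname{Alt}(N)$, do so by extending a mean-zero eigenvector by zero. If $G=\operatorname{Sym}(N)$, this is possible because the sign character has eigenvalue $-1$.

Let $\tau$ be the product of two independent uniformly random transpositions. Then
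$$\mathbb E\|\rho(\tau)f-f\|^2=2\bigl(1-\|Qf\|^2\bigr)\ge\frac4{N-1}.$$

Let $u_1\cdots u_k$ be a uniformly chosen shortest word for $\tau$. By Theorem A, $k=O(R)$. Permutations of the colours induce automorphisms of the tree that permute the generators. So the distribution of this word is invariant under permuting the colours. By the triangle and Cauchy–Schwarz inequalities,
$$
\begin{aligned}
\mathbb E\|\rho(\tau)f-f\|^2
&\le\mathbb E\Bigl[k\sum_{i=1}^k\|\rho(u_i)f-f\|^2\Bigr]\\
&\le O(R^2)\,\frac1C\sum_s\|\rho(s)f-f\|^2\\
&=O(R^2)\,(1-\lambda_2).
\end{aligned}
$$
Comparing the two estimates proves the lower bound. ∎
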